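\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\fmm}{\mathfrak{m}}
\newcommand{\llrr}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
  Satriano and Staal answered a question of Iarrobino by finding
  components of the punctual Hilbert scheme
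  $\hilb^d(\mathcal{O}_{\bbA^4,p})$ of dimension less than $3(d-1)$.
  We give a short proof of their theorem, including the smoothness of
  their ideals and the exact dimensions of the elementary components
  containing them.  Each component is parametrized directly by an open
  subset of a vector space.  The proof uses no obstruction theory and
  works in every characteristic.
\end{abstract}

\title[Small elementary components via the Segre quadric]{Small
  elementary components of Hilbert schemes via the Segre quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Hilbert scheme of points $\hilb^d(\bbA^n)$ is irreducible for
$n\le2$ by work of Fogarty \cite{Fog}, whereas Iarrobino \cite{Iar72}
showed it to be reducible when $n\ge3$ and $d$ is large.  Its
components are built from the \emph{elementary} ones, all of whose
points are subschemes with one-point support.  Iarrobino--Emsalem
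\cite{IE} described the first nontrivial elementary components, and
more were found by Shafarevich \cite{Sha}, Huibregtse \cite{Hui}, and
Jelisiejew \cite{Jel}, among others.  Recent constructions include
\cite{SS24,GGGL24,GGGL25}.

In the punctual Hilbert scheme $\hilb^d(\mathcal{O}_{\bbA^n,p})$, the
curvilinear subschemes are dense in a component of dimension
$(n-1)(d-1)$.  By a theorem of Gaffney \cite{Gaf}, no component of the
smoothable locus is smaller.  Iarrobino asked what happens outside
that locus.

\begin{question}[{\cite[p.~310]{Iar87}}]
  Can a component of $\hilb^d(\mathcal{O}_{\bbA^n,p})$ have smaller
  dimension than the curvilinear one?
\end{question}

Satriano and Staal \cite{SS} showed that it can.  Our purpose is to
give a short, self-contained proof of their result.  Throughout, $\kk$
is an algebraically closed field of any characteristic; in \cite{SS}
the characteristic is $0$.

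\begin{theorem}[{\cite[Theorem 1.2]{SS}}]
  \label{thm:punctual}
  Let $2\le a\le b$ be integers with $(a,b)\ne(2,2)$, and put
  $d=\frac12ab(a+b)$.  Then some irreducible component of
  $\hilb^d(\mathcal{O}_{\bbA^4,p})$ has dimension less than $3(d-1)$.
\end{theorem}

As in \cite{SS}, this is deduced from a more precise statement.

\begin{theorem}[{\cite[Theorem 1.3]{SS}}]
  \label{thm:component}
  Let $2\le a\le b$ and $d=\frac12ab(a+b)$.  The ideal
  \[
  I:=\llrr{x,y}^a+\llrr{z,w}^b+\llrr{xz-yw}\subset S:=\kk[x,y,z,w]
  \]
  is a smooth point of $\hilb^d(\bbA^4)$, and the component through it
  is elementary of dimension
  \[
  D:=ab^2+\tfrac13(a^3-a)+(a+b)^2-1.
  \]
  One always has $D<4d$, and $D<3(d-1)$ unless $(a,b)$ is $(2,2)$,
  $(2,3)$, or $(2,4)$.
\end{theorem}

The proof in \cite{SS} computes the negative tangents, the nonnegative
obstruction space, and the full tangent space in a monomial basis, and
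appeals to Jelisiejew's theory of the Bia{\l}ynicki-Birula
decomposition \cite{Jel}.  We work instead on the quadric $xz=yw$, in
Segre coordinates.  There the linear equations for a tangent vector
can be solved in a few lines.  The solution shows that, up to a change
of coordinates, every tangent vector comes from moving the inclusion
of $I$ into a truncation of the ring of the quadric, while keeping the
module itself fixed.  Injectivity is an open condition, so these
motions form a flat family, and this family fills the component.  Both
theorems are proved in \S\S\ref{sec:prelim}--\ref{sec:dim}.

Satriano and Staal also obtain components by enlarging $I$ with socle
elements.  In \S\ref{sec:socle}, which is not needed for the theorems
above, we recover this result too.  The dimension formula below is an
addition to their statement.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{SS}}]
  \label{thm:socle}
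  Let $I$ be as in Theorem \ref{thm:component} with $a\ge3$.  Let
  $J\supseteq I$ be an ideal such that $J/I$ is an $r$-dimensional
  subspace of $\Soc(S/I)$, and put $B=S/J$.  If $r=1$, or if
  $\Soc B=B_{a+b-2}$, then $[J]$ is a smooth point of
  $\hilb^{d-r}(\bbA^4)$, and the component through it is elementary of
  dimension $D+r(2a+2b-4-r)$.
\end{theorem}

We close the introduction by recording what is borrowed.  The ideals,
the syzygies \eqref{eq:qsyz} and \eqref{eq:syz}, and the use of
translations to pass to the punctual Hilbert scheme come from
\cite{SS}, which contains the only earlier proof known to us.
Identifying a component by comparing an explicit family with a tangent
space is the method of \cite{IE}; see also \cite{Sha,Hui}.  Perturbing
generators by socle elements is a familiar device, used for instance
in \cite{GGGL24}.  Parametrizing ideals by maps out of a fixed module
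is how Altman--Kleiman \cite{AK} describe the fibres of the Abel map.
Our contribution is the Segre description of $S/I$, the lifting
property in Lemma \ref{lem:lift}, and the resulting families.  We do
not reprove the vanishing of the obstruction spaces in
\cite[Remark 1.5]{SS}, since we have no need of it.

\section{Preliminaries}
\label{sec:prelim}

We introduce the Segre coordinates and recall a standard test for
smoothness.

\subsection{Segre Coordinates}

Put $\fmm:=\llrr{x,y,z,w}$, $q:=xz-yw$, and $e:=a+b-2$.  The
substitution
\[
x=su,\qquad y=sv,\qquad z=tv,\qquad w=tu
\]
identifies $R:=S/\llrr{q}$ with the subring of $\kk[s,t,u,v]$ whose
$n$th graded piece is $R_n=\kk[s,t]_n\otimes\kk[u,v]_n$.  Let
$P:=\llrr{x,y}^aR$ and $Q:=\llrr{z,w}^bR$.  The ideal $P$ is generated
by
\[
g_i:=x^{a-i}y^i=s^au^{a-i}v^i,\qquad 0\le i\le a,
\]
so it is spanned by the monomials of $R$ divisible by $s^a$.  Likewise
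$Q$ is spanned by those divisible by $t^b$.  The hypothesis $a\le b$
is used only in \S\ref{sec:dim}, so what we prove about $P$ applies to
$Q$ after exchanging $(s,a)$ with $(t,b)$.  We now have
\[
A:=S/I=\bigoplus_n C_n\otimes\kk[u,v]_n\subset C[u,v],
\qquad\text{where } C:=\kk[s,t]/\llrr{s^a,t^b}.
\]
The algebra $C$ has basis $s^it^j$ with $0\le i<a$ and $0\le j<b$, and
its socle is its top graded piece, the line $C_e$.  Thus $A_{>e}=0$,
$\dim A_e=e+1$, and $\dim A=\sum_{i,j}(i+j+1)=d$.

Let $\ov R:=R/R_{>e}$.  We use a bar for the images of elements and
ideals in $\ov R$, so that $A=\ov R/\ov I$.  A monomial of $R$
divisible by $s^at^b$ has degree at least $a+b>e$.  Therefore
\begin{equation}
  \label{eq:split}
  \ov I=\ov P\oplus\ov Q.
\end{equation}

\subsection{A Smoothness Criterion}

Recall that the tangent space to the Hilbert scheme at $[I]$ is
$\Hom_S(I,S/I)$.  A first-order deformation corresponds to the map
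sending $f\in I$ to the class of any $g\in S$ for which $f+\epsilon g$
lies in the deformed ideal.

\begin{lemma}
  \label{lem:criterion}
  Let $F\colon Z\to\hilb^\ell(\bbA^4)$ be a morphism from a smooth
  irreducible variety, with $dF$ surjective at a point $o$.  Then
  $F(o)$ is a smooth point, and the component through it is the
  closure of $F(Z)$.  This component is elementary if every subscheme
  in $F(Z)$ has one-point support.
\end{lemma}

\begin{proof}
  Let $\delta$ be the dimension of the tangent space at $F(o)$.  Choose
  a smooth locally closed subvariety $Z'\ni o$ of dimension $\delta$
  such that $dF$ is bijective on $T_oZ'$.  Then $F|_{Z'}$ is
  unramified, hence quasi-finite, near $o$.  So the closure of $F(Z)$
  is an irreducible set through $F(o)$ of dimension at least $\delta$,
  which gives the first assertion.  The second holds because one-point
  support is a closed condition: it defines the preimage of the small
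  diagonal under the Hilbert--Chow morphism.
\end{proof}

\section{Tangent Vectors}
\label{sec:tangent}

In this section we determine all tangent vectors at $[I]$.

\begin{proposition}
  \label{prop:tangent}
  Every $\varphi\in\Hom_S(I,A)$ has the form
  \begin{equation}
    \label{eq:form}
    \varphi(f)=\psi(\ov f)-\theta(f) \pmod{\ov I}
  \end{equation}
  for some $\psi\in\Hom_R(\ov I,\ov R)$ and some $\kk$-derivation
  $\theta\colon S\to\ov R$.  Moreover,
  \begin{equation}
    \label{eq:count}
    \dim\Hom_S(I,A)=d-1+\dim\Hom_R(P,A)+\dim\Hom_R(Q,A).
  \end{equation}
\end{proposition}

We treat the generator $q$ first, and then the remaining generators.
Note that any derivation $S\to A$ restricts to an $S$-linear map
$I\to A$.

\begin{lemma}
  \label{lem:q}
  The image of the map $\Hom_S(I,A)\to A$, $\varphi\mapsto\varphi(q)$,
  is $\fmm A$.  Every element of the image is attained by a derivation.
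\end{lemma}

\begin{proof}
  Apply $\varphi$ to the identity
  \begin{equation}
    \label{eq:qsyz}
    x^{a-1}\cdot q=z\cdot x^a-w\cdot x^{a-1}y.
  \end{equation}
  It shows that $x^{a-1}\varphi(q)$ vanishes in
  $A/\llrr{z,w}=\kk[x,y]/\llrr{x,y}^a$, so $\varphi(q)$ is not a unit.
  Conversely, the partial derivatives of $q$ generate $\fmm$.
\end{proof}

\begin{lemma}
  \label{lem:lift}
  Every $R$-linear map $P\to A$ is induced by an $R$-linear map
  $\ov P\to\ov R$, and
  \[
  \dim\Hom_R(P,A)=(a+1)(e+1)+\sum_{a\le n<e}(n-a+1)\dim C_n.
  \]
\end{lemma}

\begin{proof}
  It is enough to consider homogeneous maps $\varphi$, say with
  $p_i:=\varphi(g_i)\in A_n$, where $n\le e$.

  Suppose $n=e$.  Since $a\le e$, the $g_i$ form a basis of
  $\ov P/\fmm\ov P$.  As $\fmm\ov R_e=0$, any assignment of elements of
  $\ov R_e$ to the $g_i$ defines an $R$-linear map $\ov P\to\ov R$.
  So the $p_i$ are arbitrary, and $\varphi$ lifts.  These maps
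  contribute $(a+1)(e+1)$ to the dimension.

  Suppose $n<e$.  For $0\le i<a$, the relations
  \begin{equation}
    \label{eq:syz}
    yg_i=xg_{i+1}\qquad\text{and}\qquad zg_i=wg_{i+1}
  \end{equation}
  show that $vp_i-up_{i+1}\in C_n\otimes\kk[u,v]$ is killed by both $s$
  and $t$.  But $C$ has no socle in degree $n$, so $vp_i=up_{i+1}$.
  Hence $v^ip_0=u^ip_i$ for all $i$.  Taking $i=a$, we see that $u^a$
  divides $p_0$, and so
  \[
  p_i=u^{a-i}v^ic\qquad\text{for a unique }
  c\in C_n\otimes\kk[u,v]_{n-a}.
  \]
  In particular $\varphi=0$ if $n<a$.  For $n\ge a$, take any $c$ in
  this space and lift it to
  $\tilde c\in\kk[s,t]_n\otimes\kk[u,v]_{n-a}$.  Multiplication by
  $\tilde c/s^a$ sends $g_i$ to $u^{a-i}v^i\tilde c\in R_n$, so it is
  an $R$-linear map $P\to R$.  It has degree $n-a\ge0$ and therefore
  descends to $\ov P\to\ov R$.  Thus every $c$ occurs, and $\varphi$
  lifts.  These maps contribute $(n-a+1)\dim C_n$.
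\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tangent}]
  A tangent vector with $\varphi(q)=0$ is the same as an $R$-linear map
  $P+Q\to A$, and is determined by its restrictions to $P$ and $Q$.
  Conversely, any two $R$-linear maps $P\to A$ and $Q\to A$ lift to
  maps $\ov P\to\ov R$ and $\ov Q\to\ov R$ by Lemma \ref{lem:lift}.  By
  \eqref{eq:split}, these combine to a single map
  $\psi\colon\ov I\to\ov R$.  So the tangent vectors with
  $\varphi(q)=0$ form the space $\Hom_R(P,A)\oplus\Hom_R(Q,A)$, and
  each is induced by some $\psi$.  Both claims now follow from Lemma
  \ref{lem:q}, because derivations $S\to A$ lift to $\ov R$.
\end{proof}

\begin{remark}
  We found no maps $P\to A$ or $Q\to A$ of negative degree.  A tangent
  vector of negative degree is therefore determined by
  $\varphi(q)\in A_1$, and so is a linear combination of
  $\partial_x,\partial_y,\partial_z,\partial_w$.  This recovers the
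  fact that $I$ has trivial negative tangents \cite[\S3]{SS}.
\end{remark}

\section{Parametrizing the Component}
\label{sec:family}

We now realize all the tangent vectors \eqref{eq:form} in one family.

\begin{proposition}
  \label{prop:smooth}
  The point $[I]\in\hilb^d(\bbA^4)$ is smooth, and the component
  through it is elementary.
\end{proposition}

\begin{proof}
  Let $Z$ be the set of pairs $(\sigma,\iota)$, where
  \[
  \sigma\colon S\twoheadrightarrow\ov R
  \ \text{ is a $\kk$-algebra surjection},\qquad
  \iota\colon\ov I\hookrightarrow\ov R
  \ \text{ is an $R$-linear injection}.
  \]
  Recording $\sigma$ by its values on $x,y,z,w$ makes $Z$ an open
  subset of the vector space $\ov R^{\oplus4}\oplus\Hom_R(\ov I,\ov R)$.
  It contains the point $o$ given by the quotient map and the
  inclusion.

  The algebras $\ov R/\iota(\ov I)$ are local of length $d$.  They form
  a vector bundle on $Z$, namely the cokernel of a fibrewise injective
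  map of vector bundles, and $\sigma$ presents them as quotients of
  $S$.  We obtain a morphism
  \[
  F\colon Z\longrightarrow\hilb^d(\bbA^4),\qquad
  (\sigma,\iota)\longmapsto\bigl[\sigma^{-1}(\iota(\ov I))\bigr].
  \]
  It sends $o$ to $[I]$, and its image consists of subschemes with
  one-point support.

  A tangent vector at $o$ is given by
  $\sigma(f)=\ov f+\epsilon\theta(f)$ and
  $\iota(h)=h+\epsilon\psi(h)$, where $\theta\colon S\to\ov R$ is any
  derivation and $\psi\in\Hom_R(\ov I,\ov R)$ is arbitrary.  If $f\in I$
  and $g\in S$ satisfy $\ov g=\psi(\ov f)-\theta(f)$, then
  $\sigma(f+\epsilon g)=\iota(\ov f)$, so $f+\epsilon g$ lies in the
  deformed ideal.  Hence $dF$ sends $(\theta,\psi)$ to the map
  \eqref{eq:form}.  By Proposition \ref{prop:tangent}, $dF$ is
  surjective at $o$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Dimensions of Components}
\label{sec:dim}

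Only a count remains.  Write $n_+:=\max(n,0)$, and let all sums over
$i,j$ run through $0\le i<a$ and $0\le j<b$.

\begin{proof}[Proof of Theorem \ref{thm:component}]
  By Proposition \ref{prop:smooth}, the point $[I]$ is smooth on an
  elementary component, whose dimension is therefore given by
  \eqref{eq:count}.  In Lemma \ref{lem:lift}, add and subtract the term
  $e-a+1$ corresponding to $n=e$, and use the monomial basis of $C$.
  This gives
  \[
  \dim\Hom_R(P,A)=a(a+b)+\sum_{i,j}(i+j+1-a)_+
  =a(a+b)+\sum_{i,j}(j-i)_+,
  \]
  where the last step replaces $i$ by $a-1-i$.  Symmetrically,
  $\dim\Hom_R(Q,A)=b(a+b)+\sum_{i,j}(i-j)_+$.  The component thus has
  dimension
  \[
  d-1+(a+b)^2+\sum_{i,j}|i-j|.
  \]
  The terms with $j<a$ add up to $\frac13(a^3-a)$, and those with
  $j\ge a$ to $\frac12ab(b-a)$.  Since $d+\frac12ab(b-a)=ab^2$, the
  dimension is $D$.

  For the inequalities, set
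  \[
  \Delta:=3(d-1)-D=\bigl(\tfrac12a-1\bigr)b^2
  +\bigl(\tfrac32a^2-2a\bigr)b-\tfrac13(a^3-a)-a^2-2.
  \]
  If $a=2$, then $\Delta=2b-8$.  If $a\ge3$, then $\Delta$ increases
  with $b$, and its value at $b=a$ is
  $\frac53a^3-4a^2+\frac13a-2\ge a^2-1>0$.  So $\Delta>0$ apart from
  the three listed exceptions.  In all cases $\Delta\ge-4$, whence
  $D\le3d+1<4d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:punctual}]
  We may take $p=0$.  Let $X$ be a component of the punctual Hilbert
  scheme containing $[I]$, with its reduced structure.  Translation
  defines a morphism $\bbA^4\times X\to\hilb^d(\bbA^4)$.  It is
  injective on points, since the support of a translate determines the
  translation.  Its image is irreducible and contains $[I]$, so
  \[
  \dim X\le D-4=3(d-1)-(\Delta+4).
  \]
  The values of $\Delta$ found above satisfy $\Delta+4>0$ whenever
  $(a,b)\ne(2,2)$.
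\end{proof}

\section{Adding Socle Elements}
\label{sec:socle}

This section proves Theorem \ref{thm:socle}, so we assume $a,b\ge3$,
that is, $a,b\le e-1$.

First, the case $r=1$ is an instance of the other case.  Indeed, if
$0\ne h\in A_n$ with $n<e$, then $sh\ne0$ or $th\ne0$ in $C[u,v]$.
Accordingly, either $xh,yh$ or $zh,wh$ are linearly independent.  It
follows that $\Soc A=A_e$, and that $\Soc B=B_e$ when $r=1$.  From now
on we assume $\Soc B=B_e$.

Let $G_P$ be the graded free $R$-module with basis
$\gamma_0,\dots,\gamma_a$ in degree $a$, mapping onto $P$ by
$\gamma_i\mapsto g_i$.  Let $L_P\subset G_P$ be the $\kk$-span of the
$2a$ syzygies $y\gamma_i-x\gamma_{i+1}$ and $z\gamma_i-w\gamma_{i+1}$
from \eqref{eq:syz}.  Define $G_Q$ and $L_Q$ symmetrically.

\begin{lemma}
  \label{lem:syz}
  The following hold.
  \begin{enumerate}
  \item $L_P$ generates the kernel of $G_P\to P$.
  \item Every $\kk$-linear map $L_P\to A_e$ extends to an $R$-linear
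    map $G_P\to A$ sending each $\gamma_i$ into $A_{e-1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If a monomial $\mu\in R$ is divisible by $u$, then
  $\mu\gamma_{i+1}\equiv(\mu v/u)\gamma_i$ modulo $RL_P$.  So
  $G_P/RL_P$ is spanned by the $\mu\gamma_i$ with $i=0$ or $u\nmid\mu$.
  These map to distinct monomials, as the exponent of $u$ in the image
  determines $i$.  This proves (i).

  For (ii), restriction to $L_P$ is a linear map
  $A_{e-1}^{\oplus(a+1)}\to A_e^{\oplus2a}$.  By the proof of Lemma
  \ref{lem:lift}, its kernel is $C_{e-1}\otimes\kk[u,v]_{e-1-a}$.
  Since $\dim C_{e-1}=2$, its rank is $2e(a+1)-2(e-a)=2a(e+1)$, so it
  is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:socle}]
  Put $G:=G_P\oplus G_Q$ and $L:=L_P\oplus L_Q$, and let
  $\pi\colon G\to\ov R$ be the natural map, with image $\ov I$.  Choose
  a subspace $L'\subset G_e$ that $\pi$ maps isomorphically onto
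  $\ov I_e$.  Set $N:=L\oplus L'\subset\fmm G$ and $U_0:=\ov J_e$.  By
  \eqref{eq:split} and Lemma \ref{lem:syz}(i), $\pi$ induces an
  isomorphism $G/RN\cong\ov I/\ov I_e=\ov J/U_0$.

  We first build a family.  Let $V$ be the vector space of $R$-linear
  maps $\Psi\colon G\to\ov R$ with $\Psi(N)\subset\ov R_e$.  Let
  \[
  Y\subset V\times\Gr(\dim U_0,\ov R_e)
  \]
  be the scheme of pairs $(\Psi,U)$ for which the induced map
  $N\to\ov R_e/U$ vanishes.  The differential of these equations at
  $(\pi,U_0)$ is
  \begin{equation}
    \label{eq:jacobian}
    V\oplus\Hom_\kk(U_0,B_e)\longrightarrow\Hom_\kk(N,B_e),\qquad
    (\psi,\tau)\longmapsto\psi|_N-\tau\circ\pi|_N.
  \end{equation}
  It is surjective.  Indeed, any map sending the basis of $G$ into
  $\ov R_{e-1}$ lies in $V$, so by Lemma \ref{lem:syz}(ii) we can
  prescribe the values on $L$ using $\psi$.  We can then adjust the
  values on $L'$ using $\tau$, because $\pi$ kills $L$ and is injective
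  on $L'$.  Hence $Y$ is smooth at $(\pi,U_0)$.

  Shrink $Y$ to a smooth irreducible neighbourhood of this point on
  which $\Psi\colon G/RN\to\ov R/U$ is injective.  As in
  \S\ref{sec:family}, the ideals $\sigma^{-1}(\Psi(G)+U)$, for
  $(\Psi,U)\in Y$ and surjections $\sigma\colon S\to\ov R$, form a flat
  family of subschemes of length $d-r$ with one-point support.  The
  family passes through $[J]$.

  Next we show that each $\varphi\in\Hom_S(J,B)$ is tangent to this
  family.  The proof of Lemma \ref{lem:q} applies to $B$, since
  $A_e\subset\llrr{z,w}A$.  Varying $\sigma$ yields all derivations, so
  we may assume $\varphi(q)=0$.  Consider a homogeneous part of
  $\varphi|_P$, sending the $g_i$ into $B_n$.  If $n\le e-2$, then the
  relations \eqref{eq:syz} are imposed in $B_{n+1}=A_{n+1}$.  As in
  Lemma \ref{lem:lift}, this part is then zero or lifts to
  multiplication by some $\tilde c/s^a$, which kills $L_P$.  If
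  $n\ge e-1\ge a$, lift its values arbitrarily to $\ov R_n$.  Doing the
  same for $Q$, we obtain a lift $\psi\colon G\to\ov R$ of
  $\varphi|_{P+Q}$ that never lowers degrees and sends $L$ into
  $\ov R_e$.  Thus $\psi\in V$, and $\varphi$ kills
  $R_{>e}=P_{>e}+Q_{>e}$, so $\varphi$ factors through $\ov J$.  Since
  $\fmm U_0=0$, the map $\tau:=\varphi|_{U_0}$ takes values in
  $\Soc B=B_e$.

  By construction, $(\psi,\tau)$ is in the kernel of
  \eqref{eq:jacobian}, so it is tangent to $Y$.  The corresponding
  tangent vector to the Hilbert scheme agrees with $\varphi$ on
  $\pi(G)$ and on $U_0$, hence equals $\varphi$.  Lemma
  \ref{lem:criterion} now shows that $[J]$ is a smooth point of an
  elementary component.

  Finally, $\ov J\cong\ov P\oplus\ov Q\oplus\kk^r$ as an $R$-module.
  Arguing as for \eqref{eq:count}, the tangent space has dimension
  \[
  (d-r-1)+\dim\Hom_R(P,B)+\dim\Hom_R(Q,B)+r(e+1-r).
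  \]
  Compare $\Hom_R(P,B)$ with $\Hom_R(P,A)$ according to the degree $n$
  of the values on the $g_i$.  Nothing changes for $n\le e-2$.  The
  dimension grows by $2ar$ for $n=e-1$, by Lemma \ref{lem:syz}, and it
  drops by $(a+1)r$ for $n=e$.  Together with the same count for $Q$,
  this gives
  \[
  D-r+(a-1)r+(b-1)r+r(a+b-1-r)=D+r(2a+2b-4-r).\qedhere
  \]
\end{proof}

\begin{example}
  For $(a,b)=(3,3)$ we have $D=70$, and $r=1,2,3$ give dimensions $77$,
  $82$, and $85$.  For $(a,b)=(4,4)$ and $r=4$ we get $179$.  These
  agree with the values reported in \cite[Examples 8.2 and 8.3]{SS}.
\end{example}

\end{document}
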